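\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}[1]{\overrightarrow{#1}}

\begin{document}

\title{Composition Orderings for Linear Functions\\ and Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the orders in which $n$ increasing linear functions of one variable should be composed to make the composite as small as possible.
Kubo, Makino and Sakamoto characterized all such orders in terms of the polar angles of the functions.
We give a short, self-contained proof of their theorem.
The coefficients of the partial composites are the vertices of a closed polygon, and exchanging two adjacent blocks of functions changes the composite by a positive multiple of the signed area of a triangle on these vertices.
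It follows that, unless all the functions commute, an order is optimal exactly when its polygon is convex and counterclockwise.
The three cases of the theorem, the equivalence of local and global optimality, and the unimodality of cyclic shifts each follow in a few lines.
\end{abstract}

\section{Introduction}

Let $f_i(x)=a_ix+b_i$, $i\in[n]=\{1,\dots,n\}$, be real linear functions that are \emph{monotone}, which here means $a_i>0$.
For a permutation $\sigma$ of $[n]$, put
\[
f^\sigma=f_{\sigma(n)}\circ\dots\circ f_{\sigma(1)}.
\]
The composition ordering problem asks for a $\sigma$ that minimizes $f^\sigma(c)$ for a given real $c$.
All the composites have slope $a_1\cdots a_n$, so any two differ by a constant and $c$ is irrelevant.
We call a minimizing permutation \emph{minimum}.
Pairwise comparisons do not settle the problem, since they need not be transitive.
For example \cite{KawaseMS}, the functions $f_1=2x+1$, $f_2=2x-1$ and $f_3=x/2$ satisfy
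$f_1\circ f_2<f_2\circ f_1$, $f_2\circ f_3<f_3\circ f_2$ and $f_3\circ f_1<f_1\circ f_3$.

The problem comes from time-dependent scheduling, where $f_i(x)$ is the completion time of job $i$ when it starts at time $x$.
For positive intercepts, a sorting rule was found for deteriorating jobs ($a_i>1$) by Gupta and Gupta \cite{Gupta} and Gawiejnowicz and Pankowska \cite{GP}, among others, and for shortening jobs ($a_i<1$) by Ho, Leung and Wei \cite{Ho}.
Kawase, Makino and Seimi \cite{KawaseMS} allowed arbitrary nonnegative slopes and arbitrary intercepts, and found one optimal permutation in $O(n\log n)$ time.
Kubo, Makino and Sakamoto \cite{KuboMS} then described \emph{all} optimal permutations for monotone functions, and built on this to treat decreasing functions and products of matrices.
The proof in the full version of their paper is the only one we know.
It follows the angles of partial composites through four auxiliary lemmas, establishes a unimodality property by a case analysis, and needs a further case analysis to locate the minimum.

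\subsection*{Main results obtained in this paper}

We give a simpler proof of the characterization, which we state in the terminology of \cite{KuboMS}.
The \emph{vector} of $f(x)=ax+b$ is $\V{f}=(b,\,1-a)$.
It vanishes only for the identity function.
We write $\theta(u)\in[0,2\pi)$ for the polar angle of a nonzero vector $u$, and $\theta(f)$ for $\theta(\V f)$.
The symbol $[\theta_1,\theta_2]_{2\pi}$ denotes the closed arc of angles, taken modulo $2\pi$, that runs counterclockwise from $\theta_1$ to $\theta_2$.
It is a single point if $\theta_1=\theta_2$.

A sequence of vectors is \emph{counterclockwise} if, once its zero terms are deleted, some cyclic shift of it has nondecreasing angles.
A permutation $\sigma$ is \emph{counterclockwise} if $(\V{f_{\sigma(1)}},\dots,\V{f_{\sigma(n)}})$ is.
The functions are \emph{colinear} if their vectors lie on one line through the origin.
They are \emph{potentially identical} if $f^\sigma$ is the identity function for some counterclockwise $\sigma$.

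\begin{theorem}[Kubo, Makino and Sakamoto {\cite[Theorem 1]{KuboMS}}]\label{thm:main}
The following hold for monotone linear functions $f_1,\dots,f_n$.
\begin{description}
\item[\rm (i)] Every permutation is minimum if and only if the functions are colinear.
\item[\rm (ii)] For non-colinear functions, the next two conditions are equivalent.
\begin{description}
\item[\rm (ii-1)] The functions are potentially identical.
\item[\rm (ii-2)] The minimum permutations are exactly the counterclockwise ones.
\end{description}
\item[\rm (iii)] Suppose that the functions are neither colinear nor potentially identical.
Then $\sigma$ is minimum if and only if it is counterclockwise and
\[
\theta(f^\sigma)+\pi\in[\theta(f_{\sigma(t)}),\theta(f_{\sigma(s)})]_{2\pi},
\]
where $s$ and $t$ are the least and the greatest $i$ for which $f_{\sigma(i)}$ is not the identity.
\end{description}
\end{theorem}

We derive (ii) and (iii) from a single criterion.
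As in \cite{KuboMS}, a permutation is \emph{locally optimal} if no exchange of two adjacent blocks of consecutive functions decreases its composite.

\begin{theorem}\label{thm:criterion}
For non-colinear monotone linear functions $f_1,\dots,f_n$ and a permutation $\sigma$, the following are equivalent.
\begin{description}
\item[\rm (a)] $\sigma$ is minimum.
\item[\rm (b)] $\sigma$ is locally optimal.
\item[\rm (c)] The sequence $\bigl(\V{f_{\sigma(1)}},\dots,\V{f_{\sigma(n)}},\,-\V{f^\sigma}\bigr)$ is counterclockwise.
\end{description}
\end{theorem}

The vectors in (c) are, up to positive factors, the edges of a closed polygon.
Our main observation is that the block exchanges correspond to the triangles on its vertices, and that an exchange decreases the composite exactly when its triangle is clockwise (Lemma~\ref{lem:area}).
Thus (b) and (c) are two familiar ways of saying that the polygon is convex.

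The polygon and its area formula are the contribution of this paper.
The vector $\V f$, the identity \eqref{eq:commutator} below, and the equivalence of (a) and (b) are from \cite{KuboMS}; the comparison expressed by \eqref{eq:commutator} already appears in \cite{KawaseMS}.
Lemma~\ref{lem:polygon} is a classical fact of plane geometry, and Pinelis \cite{Pinelis1,Pinelis2} gives a careful treatment of closely related statements.
Lemma~\ref{lem:shift} is essentially the fact behind the algorithm of \cite{KawaseMS}.
We prove all of these, so no outside result is used.
Exchanging adjacent blocks is a standard tool in sequencing \cite{MS}.
The polygon is similar in spirit to the two-dimensional Gantt charts of Eastman, Even and Isaacs \cite{EEI} and Goemans and Williamson \cite{GW}, where a weighted sum of completion times is read as an area.

\subsection*{The organization of the paper}

Section~\ref{sec:basic} collects elementary facts on linear functions and polygons.
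Section~\ref{sec:monotone} proves Theorems~\ref{thm:criterion} and~\ref{thm:main}, and then obtains unimodality as a by-product.
We do not revisit the results of \cite{KuboMS} on constant functions, decreasing functions or matrices.

\section{Notation and Basic Properties}\label{sec:basic}

For $f(x)=ax+b$, let $\alpha(f)=a$ and $\beta(f)=b$.
For $u,v\in\R^2$, let $\det(u,v)=u_1v_2-u_2v_1$.
Any two linear functions $g$ and $h$ satisfy
\begin{equation}\label{eq:commutator}
g\circ h-h\circ g=\beta(g)(1-\alpha(h))-\beta(h)(1-\alpha(g))=\det(\V g,\V h).
\end{equation}

The \emph{turn} from a nonzero vector $u$ to a nonzero vector $v$ is the number $\omega(u,v)\in[0,2\pi)$ congruent to $\theta(v)-\theta(u)$ modulo $2\pi$.
Read a sequence of vectors cyclically, skipping its zero terms, and call a consecutive pair $(u,v)$ a \emph{descent} if $\theta(u)>\theta(v)$.
The turns of all consecutive pairs add up to $2\pi$ times the number of descents.
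Hence a sequence is counterclockwise if and only if it has at most one descent, that is, if and only if its total turn is at most $2\pi$.
Clearly, cyclic shifts and subsequences of a counterclockwise sequence are counterclockwise.

\begin{lemma}\label{lem:insert}
Let $(u,v)$ be a consecutive pair in a counterclockwise sequence, and insert a nonzero vector $z$ between them.
The new sequence is counterclockwise if $\theta(z)\in[\theta(u),\theta(v)]_{2\pi}$.
The converse holds if the original sequence has two different angles.
\end{lemma}

\begin{proof}
The total turn grows by $\omega(u,z)+\omega(z,v)-\omega(u,v)$, which is $0$ if $\theta(z)$ lies in the arc and $2\pi$ otherwise.
If there are two different angles, the total turn was already $2\pi$.
\end{proof}

A \emph{polygon} is a sequence of points $p_0,\dots,p_n\in\R^2$, not necessarily distinct, with indices read cyclically.
Its \emph{edges} are the vectors $e_j=p_j-p_{j-1}$, and their sum is zero.
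Twice the signed area of a triangle is
\[
\Delta(p,q,r)=\det(q-p,\;r-q).
\]
This is invariant under cyclic permutations of $p,q,r$ and changes sign under transpositions.

\begin{lemma}\label{lem:polygon}
For a polygon whose vertices are not all on one line, the following are equivalent.
\begin{description}
\item[\rm (i)] $\Delta(p_i,p_j,p_k)\ge0$ whenever $i<j<k$.
\item[\rm (ii)] The sequence of edges is counterclockwise.
\end{description}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii).
Condition (i) applies to any three indices in cyclic order.
By merging equal consecutive vertices, we may assume that no edge is zero.
Let $H$ be the set of nonzero vectors with angle in $[0,\pi)$.
We claim that if $(e_j,e_{j+1})$ is a descent, then
\[
p_k-p_j\in H\qquad\text{for every }k\ne j.
\]
Since $H\cap(-H)=\emptyset$, at most one $j$ has this property, and (ii) follows.

Translate $p_j$ to the origin, and put $u=p_{j+1}=e_{j+1}$ and $v=p_{j-1}=-e_j$.
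By (i), every vertex $z$ satisfies
\begin{equation}\label{eq:cone}
\det(u,z)=\Delta(0,u,z)\ge0,\qquad \det(z,v)=\Delta(v,0,z)\ge0.
\end{equation}
The vector $v$ is not a negative multiple of $u$, since $\theta(e_j)\neq\theta(e_{j+1})$.
It is not a positive multiple either, since \eqref{eq:cone} would then put all vertices on a line.
Thus $\det(e_j,e_{j+1})=\det(u,v)>0$.
At a descent this forces $\theta(e_j)>\theta(e_{j+1})+\pi$, so $u,v\in H$.
By \eqref{eq:cone}, each $p_k$ is a nonnegative combination of $u$ and $v$, and hence lies in $H\cup\{0\}$.
Finally, $p_k\ne0$ for $k\notin\{j-1,j,j+1\}$, because $\Delta(v,u,p_k)\ge0$ by (i), whereas $\Delta(v,u,0)=-\det(u,v)<0$.
This proves the claim.

(ii)$\Rightarrow$(i).
Take any polygon with counterclockwise edges, possibly contained in a line.
We show that $\det(e_j,e_{j+1})\ge0$, and that the edges remain counterclockwise when $p_j$ is deleted.
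Both assertions are trivial if $e_j$ or $e_{j+1}$ is zero, so assume that neither is.
If $\omega(e_j,e_{j+1})>\pi$, the other turns add up to less than $\pi$.
All nonzero edges then lie in an open half-plane bounded by a line through the origin, and their sum cannot be zero.
Hence $\omega(e_j,e_{j+1})\le\pi$.
This gives $\det(e_j,e_{j+1})\ge0$, and shows that $e_j+e_{j+1}$ is zero or has its angle in $[\theta(e_j),\theta(e_{j+1})]_{2\pi}$.
By Lemma~\ref{lem:insert}, we may insert this sum and then delete $e_j$ and $e_{j+1}$, which is the same as deleting $p_j$.

Now delete all vertices except $p_i,p_j,p_k$, one at a time.
The first assertion, applied to the remaining triangle, is $\Delta(p_i,p_j,p_k)\ge0$.
\end{proof}

\section{Composition of Monotone Linear Functions}\label{sec:monotone}

In this section, $f_1,\dots,f_n$ are monotone linear functions.
For a permutation $\sigma$ and $0\le i<j<k\le n$, let $\sigma[i,j,k]$ be obtained by exchanging the block in positions $i+1,\dots,j$ with the block in positions $j+1,\dots,k$.
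Thus $\sigma$ is locally optimal if $f^{\sigma}\le f^{\sigma[i,j,k]}$ for all such triples.
The \emph{shifts} of $\sigma$ are $\sigma_0=\sigma_n=\sigma$ and $\sigma_j=\sigma[0,j,n]$ for $0<j<n$.

\subsection{Proof of Theorem \ref{thm:criterion}}

Fix $\sigma$.
For $0\le i\le n$, define
\[
h_i=f_{\sigma(n)}\circ\dots\circ f_{\sigma(i+1)},\qquad
w_i=\alpha(h_i)>0,\qquad
p_i=(-\beta(h_i),\,w_i),
\]
where $h_n$ is the identity.
We call $(p_0,\dots,p_n)$ the \emph{polygon of $\sigma$}.

\begin{lemma}\label{lem:area}
The edges of the polygon of $\sigma$ are, in cyclic order,
\begin{equation}\label{eq:edges}
w_1\V{f_{\sigma(1)}},\ \dots,\ w_n\V{f_{\sigma(n)}},\ -\V{f^\sigma}.
\end{equation}
Moreover, for $0\le i<j<k\le n$,
\begin{equation}\label{eq:area}
f^{\sigma[i,j,k]}-f^\sigma=\frac{\Delta(p_i,p_j,p_k)}{w_j}.
\end{equation}
\end{lemma}

\begin{proof}
For $i<j$, let $g_{ij}=f_{\sigma(j)}\circ\dots\circ f_{\sigma(i+1)}$.
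Since $h_i=h_j\circ g_{ij}$, we have $w_i=w_j\alpha(g_{ij})$ and $\beta(h_i)=w_j\beta(g_{ij})+\beta(h_j)$.
In other words,
\[
p_j-p_i=w_j\,\V{g_{ij}}.
\]
Taking $(i,j)=(j-1,j)$ and $(i,j)=(0,n)$ gives \eqref{eq:edges}, as $w_n=1$.
The exchange replaces $g_{jk}\circ g_{ij}$ by $g_{ij}\circ g_{jk}$.
By \eqref{eq:commutator}, this adds the constant $\det(\V{g_{ij}},\V{g_{jk}})$ to the argument of $h_k$.
The composite therefore grows by
\[
w_k\det(\V{g_{ij}},\V{g_{jk}})=\frac{\det(p_j-p_i,\;p_k-p_j)}{w_j}.\qedhere
\]
\end{proof}

\begin{example}\label{ex:polygon}
Take the functions $\frac12x+1$, $\frac13x-1$, $2x-2$, $2x-1$, $3x$ from an example in \cite{KuboMS}, applied in this order.
The composite is $2x-23$, and the polygon is the convex hexagon of Figure~\ref{fig:polygon}.
Moving the first two functions to the end adds $\Delta(p_0,p_2,p_5)/w_2=238/12$ and gives $2x-\frac{19}{6}$.
\end{example}

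\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.28,>=stealth]
\coordinate (p0) at (23,2);  \coordinate (p1) at (27,4);
\coordinate (p2) at (15,12); \coordinate (p3) at (3,6);
\coordinate (p4) at (0,3);   \coordinate (p5) at (0,1);
\fill[black!12] (p0)--(p2)--(p5)--cycle;
\draw[thick,->] (p0)--(p1); \draw[thick,->] (p1)--(p2);
\draw[thick,->] (p2)--(p3); \draw[thick,->] (p3)--(p4);
\draw[thick,->] (p4)--(p5); \draw[thick,dashed,->] (p5)--(p0);
\node[below] at (p0) {\small $p_0=(23,2)$};
\node[right] at (p1) {\small $p_1=(27,4)$};
\node[above] at (p2) {\small $p_2=(15,12)$};
\node[above left] at (p3) {\small $p_3=(3,6)$};
\node[left] at (p4) {\small $p_4=(0,3)$};
\node[below left] at (p5) {\small $p_5=(0,1)$};
\end{tikzpicture}
\caption{The polygon of Example~\ref{ex:polygon}. The dashed edge is $-\protect\V{f^\sigma}$, and the shaded triangle corresponds to the shift $\sigma_2$.}
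\label{fig:polygon}
\end{figure}

For the rest of this subsection, assume that the functions are not colinear.
By \eqref{eq:edges}, the vertices of the polygon are then not all on one line.

\begin{proof}[Proof of {\rm (a)}$\Rightarrow${\rm (b)}$\Leftrightarrow${\rm (c)} in Theorem \ref{thm:criterion}]
The first implication is trivial.
By \eqref{eq:area}, condition (b) says that $\Delta(p_i,p_j,p_k)\ge0$ for all $i<j<k$.
By \eqref{eq:edges}, condition (c) says that the edges are counterclockwise.
These are equivalent by Lemma~\ref{lem:polygon}.
\end{proof}

In particular, every minimum permutation is counterclockwise.
This yields the following lemma.

\begin{lemma}\label{lem:shift}
Every counterclockwise permutation $\sigma$ has a shift that is minimum.
\end{lemma}

\begin{proof}
We may discard identity functions and, after shifting $\sigma$, assume that $\theta(f_{\sigma(1)})\le\dots\le\theta(f_{\sigma(n)})$.
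If these inequalities are strict, the shifts of $\sigma$ are the only counterclockwise permutations, so one of them is minimum.
That is,
\begin{equation}\label{eq:shift}
\min_j f^{\sigma_j}(0)=\min_\tau f^\tau(0),
\end{equation}
where $\tau$ ranges over all permutations.
In general, rotate each $\V{f_{\sigma(i)}}$ counterclockwise by $i\varepsilon$.
For all small $\varepsilon>0$, the new vectors represent non-colinear monotone functions with strictly increasing angles, so \eqref{eq:shift} holds for them.
Both sides are continuous in $\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of {\rm (b)}$\Rightarrow${\rm (a)} in Theorem \ref{thm:criterion}]
A locally optimal $\sigma$ satisfies (c), so it is counterclockwise.
By Lemma~\ref{lem:shift}, some shift $\sigma_j$ is minimum.
Local optimality gives $f^\sigma\le f^{\sigma_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

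\begin{proof}[Proof of {\rm (i)}]
Colinear functions commute by \eqref{eq:commutator}, so all their composites are equal.
If the functions are not colinear, then $\det(\V{f_i},\V{f_j})\ne0$ for some $i$ and $j$.
Put $f_i$ and $f_j$ in the last two positions.
By \eqref{eq:commutator}, exchanging them changes the composite, so some permutation is not minimum.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Assume (ii-1).
A counterclockwise permutation whose composite is the identity satisfies (c), since the last vector in (c) is zero.
Hence the minimum composite is the identity.
Let $\tau$ be any counterclockwise permutation.
By Lemma~\ref{lem:shift}, we can write $f^\tau=h\circ g$, where $g\circ h$ is the composite of a minimum shift of $\tau$.
Then $g$ and $h$ are inverse to each other, so $f^\tau$ is the identity and $\tau$ is minimum.
Since every minimum permutation is counterclockwise, (ii-2) holds.

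Assume (ii-2), and obtain a counterclockwise $\sigma$ by sorting the angles.
All its shifts are counterclockwise, and hence minimum.
By \eqref{eq:area}, $\Delta(p_0,p_j,p_n)=0$ for all $j$.
The vertices are not all on one line, so $p_0=p_n$.
Thus $\V{f^\sigma}=0$, which gives (ii-1).
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
Both sides of the asserted equivalence imply that $\sigma$ is counterclockwise, so assume that it is.
Then $\V{f^\sigma}\ne0$, because the functions are not potentially identical.
There are two different angles among the $\theta(f_i)$, because the functions are not colinear.
The sequence in (c) is obtained by inserting $-\V{f^\sigma}$ between the consecutive pair $(\V{f_{\sigma(t)}},\V{f_{\sigma(s)}})$.
By Lemma~\ref{lem:insert}, condition (c) therefore holds if and only if $\theta(f^\sigma)+\pi\in[\theta(f_{\sigma(t)}),\theta(f_{\sigma(s)})]_{2\pi}$.
Theorem~\ref{thm:criterion} completes the proof.
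\end{proof}

\subsection{Structural Properties}

Theorems~\ref{thm:main}\,(i) and~\ref{thm:criterion} show that local and global optimality coincide for all monotone linear functions.
The unimodality of shifts is a step toward Theorem~\ref{thm:main} in \cite{KuboMS}.
We have not needed it, but the polygon also gives it, in the strict form proved there.

\begin{corollary}\label{cor:unimodal}
Let $\tau$ be a counterclockwise permutation for monotone linear functions, none of which is the identity.
Read cyclically from a smallest one, the composites of the shifts of $\tau$ are first nondecreasing and then nonincreasing.
Two consecutive ones can be equal only at the smallest or the largest value.
\end{corollary}

\begin{proof}
The colinear case is trivial.
Otherwise, let $\sigma$ be a minimum shift of $\tau$, and put $d_j=f^{\sigma_j}-f^\sigma\ge0$ for $0\le j\le n$.
For $c\ge0$, consider the affine function $L(p)=\Delta(p_0,p,p_n)-cy$ of the point $p=(x,y)$.
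By \eqref{eq:area}, we have $L(p_j)=w_j(d_j-c)$.

The edges of the polygon of $\sigma$ are counterclockwise, so those along which $L$ increases are cyclically consecutive among the nonzero edges.
Hence $\{j: d_j>c\}=\{j: L(p_j)>0\}$ is a cyclic interval.
It omits $0$, so it is an ordinary interval.
As $c\ge 0$ is arbitrary, the first assertion follows.

If $d_j=d_{j+1}=c$, then $L$ vanishes on the line through the distinct points $p_j$ and $p_{j+1}$.
By Lemma~\ref{lem:polygon}, all vertices lie in one closed half-plane bounded by this line.
So $L$ does not take both signs on the vertices, and $c$ is the least or the greatest of $d_0,\dots,d_n$.
\end{proof}

\begin{remark}
Maximization reduces to minimization by replacing each $f(x)$ with $-f(-x)$ \cite{KawaseMS}.
This reflects every vector in the second coordinate axis.
Thus, for non-colinear monotone functions, $\sigma$ maximizes the composite if and only if the sequence in (c) is clockwise.
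\end{remark}

\begin{thebibliography}{99}

\bibitem{EEI}
W.~L. Eastman, S.~Even, and I.~M. Isaacs.
Bounds for the optimal scheduling of $n$ jobs on $m$ processors.
\emph{Management Science}, 11:268--279, 1964.

\bibitem{GP}
S.~Gawiejnowicz and L.~Pankowska.
Scheduling jobs with varying processing times.
\emph{Information Processing Letters}, 54:175--178, 1995.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson.
Two-dimensional Gantt charts and a scheduling algorithm of Lawler.
\emph{SIAM Journal on Discrete Mathematics}, 13(3):281--294, 2000.

\bibitem{Gupta}
J.~N.~D. Gupta and S.~K. Gupta.
Single facility scheduling with nonlinear processing times.
\emph{Computers \& Industrial Engineering}, 14:387--393, 1988.

\bibitem{Ho}
K.~I.-J. Ho, J.~Y.-T. Leung, and W.-D. Wei.
Complexity of scheduling tasks with time-dependent execution times.
\emph{Information Processing Letters}, 48:315--320, 1993.

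\bibitem{KawaseMS}
Y.~Kawase, K.~Makino, and K.~Seimi.
Optimal composition ordering problems for piecewise linear functions.
\emph{Algorithmica}, 80:2134--2159, 2018. arXiv:1601.05480.

\bibitem{KuboMS}
S.~Kubo, K.~Makino, and S.~Sakamoto.
Composition orderings for linear functions and matrix multiplication orderings.
In \emph{ISAAC 2024}, LIPIcs 322, pages 44:1--44:14, 2024.
Full version: arXiv:2402.10451, to which our citations refer.

\bibitem{MS}
C.~L. Monma and J.~B. Sidney.
Sequencing with series-parallel precedence constraints.
\emph{Mathematics of Operations Research}, 4(3):215--224, 1979.

\bibitem{Pinelis1}
I.~Pinelis.
Convexity of sub-polygons of convex polygons.
arXiv:math/0609698, 2006.

\bibitem{Pinelis2}
I.~Pinelis.
Polygon convexity: another $O(n)$ test.
arXiv:cs/0701045, 2007.

\end{thebibliography}

\end{document}
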